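# Hypercyclic algebras exist for all convolution operators except multiples of translations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a convolution operator on $H(\mathbb C^d)$ has a hypercyclic algebra if and only if it is not a scalar multiple of a translation. For $d=1$ this answers questions of Aron and of Bès, Conejero and Papathanasiou, and proves a conjecture stated by Bayart. The algebra can be taken dense, freely and infinitely generated, upper frequently hypercyclic, and hypercyclic for all nonzero multiples of the operator at once. The proof establishes an analogue of Shkarin's Runge property, with the powers of a function in place of its translates.

## 1. Introduction

Let $H=H(\mathbb C^d)$ be the algebra of entire functions, with the pointwise product and locally uniform convergence. Put $\tau_aF=F(\cdot+a)$. A *convolution operator* is a continuous linear operator on $H$ commuting with all $\tau_a$. These are exactly the operators $T=\phi(D)$, where $D=(\partial_1,\dots,\partial_d)$ and $\phi$ is entire of exponential type [10].

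A function $f$ is *hypercyclic* for $T$ if $\{T^nf:n\ge0\}$ is dense. It is *upper frequently hypercyclic* if $\{n:T^nf\in V\}$ has positive upper density for every nonempty open set $V$. A *hypercyclic algebra* is a nonzero subalgebra, not required to be unital, whose nonzero elements are all hypercyclic.

### The problem and previous results

Every nonscalar convolution operator has hypercyclic vectors [10]. Aron, Conejero, Peris and Seoane-Sepúlveda [1] observed that translations have no hypercyclic algebra. Shkarin [13] and Bayart and Matheron [5] showed that differentiation on $H(\mathbb C)$ has one.

Bès, Conejero and Papathanasiou [7] asked whether a hypercyclic $\phi(D)$ without a hypercyclic algebra must have $\phi(\xi)=be^{a\xi}$. They also recorded Aron's question whether such a $\phi$ can be a polynomial. Bayart [2] stated the conjecture that the symbols $be^{a\xi}$ are the only exceptions.

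For $d=1$ and $\phi$ not of this form, hypercyclic algebras were known in the following cases.

* $\phi$ is a polynomial vanishing at $0$, or belongs to a class containing $\cos\xi$ and $\xi e^\xi$ (Bès, Conejero and Papathanasiou [6, 7]).
* $|\phi(0)|<1$ (Bayart [2]).
* $|\phi(0)|=1$, and $\phi$ has subexponential growth or satisfies certain conditions on its Hadamard factorization (Bès, Ernst and Prieto [8], extending [2]).
* $|\phi(0)|>1$, under additional hypotheses such as decay of $\phi$ along a ray (Bayart, Costa and Papathanasiou [3], following an example in [2]).

For all such $\phi$, Bayart [2] obtained a supercyclic algebra, and a function all of whose powers are hypercyclic. Upper frequently hypercyclic algebras and common hypercyclic algebras were constructed for particular operators in [3, 4]. To our knowledge, the existence problem was open even for $2I+D$.

### The new result

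**Theorem 1.** *Let $d\ge1$ and let $T$ be a convolution operator on $H(\mathbb C^d)$. The following are equivalent.*

*(a) $T$ has a hypercyclic algebra.*

*(b) $T$ is not of the form $b\tau_a$ with $b\in\mathbb C$, $a\in\mathbb C^d$.*

*(c) For a residual set of sequences $(f_i)\in H^{\mathbb N}$, the $f_i$ are algebraically independent and dense in $H$, and every nonzero element of the non-unital algebra they generate is*

* *hypercyclic for $bT$ for every $b\in\mathbb C\setminus\{0\}$, and*
* *upper frequently hypercyclic for $T$.*

### The method

Earlier constructions make the unwanted terms of $T^n(f^j)$ decay individually. Typically they start from a frequency $a$ with $|\phi(ja)|<1$ for $j=1,\dots,m$. For $\phi(\xi)=2+\xi$ and $m\ge3$ there is no such $a$. We instead allow exponentially large terms and cancel them.

The construction resembles the *Runge property* of Shkarin [12, §3]: a function can be prescribed independently, with arbitrary amplitudes, near well separated points. Shkarin used this to make one function serve many operators $b\tau_a$. We make one function serve many monomials.

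If $f=e^{\lambda z}F$ and $F$ has small exponential type, then $T^n(f^j)$ is governed by $F$ near the point $n\phi'(j\lambda)/\phi(j\lambda)$. Condition (b) makes these points distinct for generic $\lambda$. A quantitative Runge property then decouples the powers of $f$, and Brouwer's theorem performs the cancellation. To treat all multiples $bT$, we use Shkarin's method of sweeping a parameter interval with an eigenvector of $T^k$ [12, Lemma 4.2].

The Baire reduction to monomials follows [5]. The use of the curvature of $\log|\phi|$ to control cross terms comes from [2], although we need a concave direction instead of a convex one.

## 2. Norms

Write $e_\xi(z)=e^{\xi\cdot z}$, where $\xi\cdot z=\sum\xi_iz_i$. For $s>0$, an entire function $F$ and a power series $h=\sum h_\nu\xi^\nu$, put
$$
\|F\|_s=\sup_{\nu\in\mathbb N_0^d}|\partial^\nu F(0)|\,s^{-|\nu|},\qquad [h]_s=\sum_\nu|h_\nu|s^{|\nu|}.
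$$
Let $E_s$ be the Banach space $\{F:\|F\|_s<\infty\}$. The norms $\|\cdot\|_s$ decrease as $s$ increases. Since $|F(z)|\le\|F\|_se^{s|z|_1}$, the inclusion $E_s\subset H$ is continuous. We use three elementary facts.

**Products.** By Leibniz's rule,
$$
\|FG\|_{s+t}\le\|F\|_s\|G\|_t,\qquad \|e_\xi F\|_{s+|\xi|_\infty}\le\|F\|_s. \tag{1}
$$

**Functional calculus.** Each $\partial_i$ has norm at most $s$ on $E_s$. Hence $h\mapsto h(D)$ is an algebra homomorphism on the series with $[h]_s<\infty$, and
$$
\|h(D)F\|_s\le[h]_s\|F\|_s,\qquad \|e^{h(D)}F\|_s\le e^{[h]_s}\|F\|_s. \tag{2}
$$
In particular, $\tau_a=e^{a\cdot D}$ has norm at most $e^{s|a|_1}$. If $F\in E_s$ and $[h]_{s+|\xi|_\infty}<\infty$, then
$$
h(D)(e_\xi F)=e_\xi\,h(\xi+D)F. \tag{3}
$$
This is clear for monomials $h$ and extends by absolute convergence.

**Truncation.** Let $\pi_LF$ be the Taylor polynomial of $F$ at $0$ of total degree at most $L$. For $s\le t$,
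$$
\|\pi_LF\|_s\le(t/s)^L\|F\|_t,\qquad \|F-\pi_LF\|_t\le(s/t)^{L+1}\|F\|_s. \tag{4}
$$

## 3. A quantitative Runge property

The next lemma is a Bernstein–Walsh type analogue of Shkarin's Runge property, valid in every dimension. It is essential that $c$ does not depend on $\sigma$.

**Lemma 2.** *Let $W\subset\mathbb C^d$ be finite. There is $c\in(0,\frac12]$ with the following property. For every $\sigma>0$ and all sufficiently large $n$, there are polynomials $\chi_w$, $w\in W$, such that for all $G_w\in E_{c\sigma}$ the function*
$$
F=\sum_{w\in W}\chi_w\,\tau_{-nw}G_w
$$
*belongs to $E_\sigma$ and satisfies*
$$
\|\tau_{nv}F-G_v\|_\sigma\le e^{-c\sigma n}\max_{w\in W}\|G_w\|_{c\sigma}\qquad(v\in W).
$$

*Proof.* Choose polynomials $Q_w$ with $Q_w(v)=1_{v=w}$ for $v,w\in W$. Put $Y_{v,w}(z)=Q_w(v+z)$ if $v\ne w$, and $Y_{w,w}(z)=1-Q_w(w+z)$. These polynomials vanish at $0$. So there is $C>0$ with $\|Y_{v,w}\|_C\le 1/(4e)$ for all $v,w$.

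Let $\Delta=\max_{v,w}|v-w|_1$, and choose $c\in(0,\frac12]$ with $c(\Delta+1)<1/(4C)$. Given $\sigma$ and a large $n$, set $k=\lfloor\sigma n/(4C)\rfloor$ and
$$
S(t)=\sum_{l=k}^{2k-1}\binom{2k-1}{l}t^l(1-t)^{2k-1-l},\qquad \chi_w(z)=S(Q_w(z/n)).
$$
Since $S(t)+S(1-t)=1$, we have $\tau_{nv}\chi_w-1_{v=w}=\pm S(y)$, where $y(z)=Y_{v,w}(z/n)$.

Now $\|y\|_{C/n}\le1/(4e)$. Also $\|1-y\|_{C/n}=1$, because $y(0)=0$. As $2kC/n\le\sigma/2$, (1) gives
$$
\|\tau_{nv}\chi_w-1_{v=w}\|_{\sigma/2}\le4^k(4e)^{-k}=e^{-k}.
$$
Finally,
$$
\tau_{nv}F-G_v=\sum_w(\tau_{nv}\chi_w-1_{v=w})\,\tau_{n(v-w)}G_w .
$$
By (1) and (2), its $\sigma$-norm is at most $\#W\cdot e^{-k+c\sigma\Delta n}\max_w\|G_w\|_{c\sigma}$. The choice of $c$ gives the required bound for large $n$. Since $E_\sigma$ is translation invariant, $F\in E_\sigma$. ∎

## 4. A Runge property for monomials

Throughout this section, $T=\phi(D)$ satisfies (b). Thus $\phi$ is not of the form $be^{a\cdot\xi}$, and
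$$
\Gamma=\nabla\phi/\phi
$$
is not constant on any nonempty open subset of $\{\phi\ne0\}$.

Fix $r\ge1$ and a nonempty finite set $A\subset\mathbb N_0^r\setminus\{0\}$. For $f\in H^r$ write $f^\alpha=f_1^{\alpha_1}\cdots f_r^{\alpha_r}$. For $\lambda=(\lambda_1,\dots,\lambda_r)\in(\mathbb C^d)^r$ write $\mu_\alpha=\sum_i\alpha_i\lambda_i$. Call $\lambda$ *admissible* if:

* for each $\alpha\in A$, $\phi(\mu_\alpha)\ne0$ and the Jacobian matrix $\Gamma'(\mu_\alpha)$ is nonzero;
* the points $w_\alpha=\Gamma(\mu_\alpha)$, $\alpha\in A$, are nonzero and pairwise distinct.

**Lemma 3.** *The admissible $\lambda$ are dense in $(\mathbb C^d)^r$.*

*Proof.* Each map $\lambda\mapsto\mu_\alpha$ is linear and onto. So the conditions $\phi(\mu_\alpha)\neq0$, $\Gamma(\mu_\alpha)\ne0$ and $\Gamma'(\mu_\alpha)\ne0$ hold outside a proper analytic set. It remains to show that, for $\alpha\ne\beta$, the entire map
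$$
\lambda\mapsto\phi(\mu_\beta)\nabla\phi(\mu_\alpha)-\phi(\mu_\alpha)\nabla\phi(\mu_\beta)
$$
is not identically zero. Suppose that it is.

If $\alpha$ and $\beta$ are linearly independent, then $(\mu_\alpha,\mu_\beta)$ is arbitrary. Hence $\Gamma$ is constant, a contradiction.

Otherwise we may assume $\beta=t\alpha$ with $0<t<1$. Then $\Gamma(t\xi)=\Gamma(\xi)$ wherever both sides are defined. Fix $\xi_0$ with $\phi(\xi_0)\neq0$. The logarithmic derivative $u$ of $\zeta\mapsto\phi(\zeta\xi_0)$ satisfies $u(t\zeta)=u(\zeta)$. Its residue at $0$ therefore vanishes, so $\phi(0)\ne0$. For $\xi$ near $0$ we get $\Gamma(\xi)=\lim_k\Gamma(t^k\xi)=\Gamma(0)$, again a contradiction. ∎

The following proposition is the main step. It prescribes all the functions $T^n(f^\alpha)$ independently, with any given exponential accuracy.

**Proposition 4.** *Let $\lambda$ be admissible and let $\rho,B>0$. There is $R>0$ with the following property. For every nonempty open $U\subset H^r$, all sufficiently large $n$, and all functions $g_\alpha$ with*
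$$
\|g_\alpha\|_\rho\le|\phi(\mu_\alpha)|^n\qquad(\alpha\in A),
$$
*there is $f\in U$ such that*
$$
\|T^n(f^\alpha)-g_\alpha\|_R\le e^{-Bn}\qquad(\alpha\in A).
$$

*Proof.* Let $m=\max_{\alpha\in A}|\alpha|$. Near $\xi=0$ write
$$
\phi(\mu_\alpha+\xi)=\phi(\mu_\alpha)\exp\big(w_\alpha\cdot\xi+\psi_\alpha(\xi)\big).
$$
By admissibility, $\psi_\alpha$ vanishes to order exactly two at $0$. Choose $K\ge1$ and $s_0>0$ such that $[\psi_\alpha]_s\le Ks^2$ for all $\alpha\in A$ and $s\le s_0$. By (3),
$$
T^n(e_{\mu_\alpha}G)=\phi(\mu_\alpha)^n\,e_{\mu_\alpha}\,e^{n\psi_\alpha(D)}\tau_{nw_\alpha}G\qquad(G\in E_{s_0}). \tag{5}
$$

**Step 0: constants.** None of the following choices depends on $U$, $n$ or the $g_\alpha$.

Let $c$ be given by Lemma 2 for $W=\{0\}\cup\{w_\alpha:\alpha\in A\}$. Choose $\sigma>0$ with
$$
m\sigma\le s_0,\qquad 4m^2K\sigma<c. \tag{6}
$$

The quadratic part of $\psi_\alpha$ is a nonzero complex quadratic form, so it takes the value $-1$ at some vector $v$. For $2\le l\le m$ and small $t>0$,
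$$
\psi_\alpha(ltv)-l\psi_\alpha(tv)=-(l^2-l)t^2+O(t^3).
$$
We can therefore choose $\delta_\alpha\in\mathbb C^d$ and $\gamma>0$ with $|\delta_\alpha|_\infty\le c\sigma/2$ and
$$
\operatorname{Re}\big(\psi_\alpha(l\delta_\alpha)-l\psi_\alpha(\delta_\alpha)\big)\le-2\gamma\qquad(\alpha\in A,\ 2\le l\le m). \tag{7}
$$

For $1\le l\le m$ put $\theta_{\alpha,l}(\xi)=\psi_\alpha(l\delta_\alpha+\xi)-\psi_\alpha(l\delta_\alpha)$. These series converge near $0$ and vanish at $0$. So there is $\kappa>0$ with $\kappa\le\min(c\sigma/2,\sigma^2)$ and
$$
[\theta_{\alpha,l}]_{l\kappa}+l[\theta_{\alpha,1}]_\kappa+l\kappa\le\gamma\qquad(\alpha\in A,\ 1\le l\le m). \tag{8}
$$

Put $\Lambda=\max_\alpha|\mu_\alpha|_\infty$ and $\rho_1=\rho+\Lambda+(m+1)\sigma$. Choose $\varepsilon>0$, and then $R_1>\rho_1$, such that
$$
\varepsilon\log(\rho_1/\kappa)<\kappa,\qquad \varepsilon\log(R_1/\rho_1)>B+\max_\alpha\log|\phi(\mu_\alpha)|. \tag{9}
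$$
Set $R=R_1+\Lambda+\sigma$. For each $\alpha\in A$, fix an index $i(\alpha)$ with $j_\alpha:=\alpha_{i(\alpha)}\ge1$.

**Step 1: a family of candidates in $U$.** Multiplication by $e_{\lambda_i}$ is a homeomorphism of $H$. Hence there are polynomials $p_i$ with $(e_{\lambda_i}p_i)_{i\le r}\in U$.

Let $L=\lfloor\varepsilon n\rfloor$. Let $\mathcal Q$ be the set of families $q=(q_\alpha)_{\alpha\in A}$ of polynomials with
$$
\deg q_\alpha\le L,\qquad\|q_\alpha\|_\kappa\le e^{\kappa n}.
$$
This is a nonempty compact convex subset of a finite-dimensional space. All estimates below are uniform in $q\in\mathcal Q$.

For $q\in\mathcal Q$ define
$$
h_\alpha=e^{-n\psi_\alpha(D)}(e_{\delta_\alpha}q_\alpha).
$$
By (1) and (2), $\|h_\alpha\|_{c\sigma}\le e^{(K\sigma^2+\kappa)n}\le e^{2K\sigma^2n}$.

For each $i\le r$, let $F_i$ be the function given by Lemma 2 for the data
$$
G_{i,0}=p_i,\qquad G_{i,w_\alpha}=\begin{cases}1+h_\alpha&\text{if } i=i(\alpha),\\ 1&\text{otherwise.}\end{cases}
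$$
These data are well defined because the points $0$ and $w_\alpha$ are distinct. For large $n$, they all have $c\sigma$-norm at most $M=e^{3K\sigma^2n}$. Therefore
$$
\|\tau_{nw}F_i-G_{i,w}\|_\sigma\le Me^{-c\sigma n}\qquad(w\in W). \tag{10}
$$
Put $f=f(q)=(e_{\lambda_i}F_i)_{i\le r}$, which depends affinely on $q$. By (6), $Me^{-c\sigma n}\to0$. Taking $w=0$ in (10) shows that, for large $n$, we have $f(q)\in U$ for every $q\in\mathcal Q$.

**Step 2: the monomials decouple.** We have $f^\alpha=e_{\mu_\alpha}F^\alpha$ with $F^\alpha\in E_{m\sigma}$, and
$$
\prod_iG_{i,w_\alpha}^{\alpha_i}=(1+h_\alpha)^{j_\alpha}.
$$
By (10), $\|\tau_{nw_\alpha}F_i\|_\sigma\le2M$. Replacing the factors one at a time and using (1), we obtain
$$
\|\tau_{nw_\alpha}F^\alpha-(1+h_\alpha)^{j_\alpha}\|_{m\sigma}\le m(2M)^me^{-c\sigma n}.
$$
The operator $e^{n\psi_\alpha(D)}$ has norm at most $e^{Km^2\sigma^2n}$ on $E_{m\sigma}$. Since $3m+m^2\le4m^2$, (6) gives
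$$
\big\|e^{n\psi_\alpha(D)}\big(\tau_{nw_\alpha}F^\alpha-(1+h_\alpha)^{j_\alpha}\big)\big\|_{m\sigma}\le m2^me^{(4m^2K\sigma-c)\sigma n}\longrightarrow0. \tag{11}
$$

**Step 3: the nonlinear terms are small.** Fix $\alpha$ and omit it from the notation. We have $e^{n\psi(D)}1=1$ and $e^{n\psi(D)}h=e_\delta q$. By (3) and (2),
$$
h=e^{-n\psi(\delta)}e_\delta\,\tilde q,\qquad \tilde q=e^{-n\theta_1(D)}q,\qquad\|\tilde q\|_\kappa\le e^{n([\theta_1]_\kappa+\kappa)}.
$$
For $2\le l\le m$, another application of (3) gives
$$
e^{n\psi(D)}(h^l)=e^{n(\psi(l\delta)-l\psi(\delta))}\;e_{l\delta}\;e^{n\theta_l(D)}(\tilde q^{\,l}).
$$
Since $l(|\delta|_\infty+\kappa)\le m\sigma$, estimates (1), (2), (7) and (8) yield
$$
\|e^{n\psi(D)}(h^l)\|_{m\sigma}\le\exp\big(n(-2\gamma+[\theta_l]_{l\kappa}+l[\theta_1]_\kappa+l\kappa)\big)\le e^{-\gamma n}.
$$

Expand $(1+h_\alpha)^{j_\alpha}$ by the binomial theorem, and combine this bound with (5) and (11). For large $n$ and every $q\in\mathcal Q$, we get
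$$
T^n(f^\alpha)=\phi(\mu_\alpha)^ne_{\mu_\alpha}\big(1+j_\alpha e_{\delta_\alpha}q_\alpha+\mathcal E_\alpha(q)\big),\qquad\|\mathcal E_\alpha(q)\|_{m\sigma}\le1. \tag{12}
$$
The error $\mathcal E_\alpha(q)$ depends polynomially on the coefficients of $q$.

**Step 4: exact cancellation of Taylor coefficients.** Define
$$
Z_\alpha(q)=j_\alpha^{-1}e_{-\delta_\alpha}\Big(\phi(\mu_\alpha)^{-n}e_{-\mu_\alpha}g_\alpha-1-\mathcal E_\alpha(q)\Big).
$$
By (1), (12) and the hypothesis on $g_\alpha$, we have $\|Z_\alpha(q)\|_{\rho_1}\le3$. Equation (12) becomes
$$
T^n(f^\alpha)-g_\alpha=j_\alpha\,\phi(\mu_\alpha)^n\,e_{\mu_\alpha+\delta_\alpha}\big(q_\alpha-Z_\alpha(q)\big). \tag{13}
$$
By (4) and the first inequality in (9), for large $n$,
$$
\|\pi_LZ_\alpha(q)\|_\kappa\le3(\rho_1/\kappa)^{\varepsilon n}\le e^{\kappa n}.
$$
Thus $q\mapsto(\pi_LZ_\alpha(q))_{\alpha\in A}$ is a continuous self-map of $\mathcal Q$. By Brouwer's theorem it has a fixed point $q$.

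For this $q$, the second inequality in (4) gives
$$
\|q_\alpha-Z_\alpha(q)\|_{R_1}=\|\pi_LZ_\alpha(q)-Z_\alpha(q)\|_{R_1}\le3(\rho_1/R_1)^{\varepsilon n}.
$$
By (13), (1) and the second inequality in (9),
$$
\|T^n(f^\alpha)-g_\alpha\|_R\le3m\,|\phi(\mu_\alpha)|^n(\rho_1/R_1)^{\varepsilon n}\le e^{-Bn}
$$
for large $n$. Since $f(q)\in U$, the proof is complete. ∎

## 5. Proof of Theorem 1

Clearly (c) implies (a).

The implication (a) ⇒ (b) is the observation of [1]. If $T=b\tau_a$, then each $T^n(f^2)$ is the square of an entire function. By Rouché's theorem, a function close enough to $z_1$ has exactly one zero, counted with multiplicity, on the unit disc of the first coordinate axis. Such a function is not a square. So no square is hypercyclic, and there is no hypercyclic algebra.

From now on assume (b). We prove (c).

### Periodic eigenvectors and long orbit segments

The first lemma is standard; compare [10] and [12, §4].

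**Lemma 5.** *Let $s\in\mathbb R$ and let $V\subset H$ be nonempty and open. There are a finite linear combination $x\in V$ of exponentials $e_\xi$ and an integer $k\ge1$ such that $T^kx=e^{-sk}x$.*

*Proof.* Let $X=\{\xi:e^s\phi(\xi)\text{ is a root of unity}\}$. Since $Te_\xi=\phi(\xi)e_\xi$, it suffices to show that $\{e_\xi:\xi\in X\}$ spans a dense subspace. Let $\ell$ be a continuous functional vanishing on it. The entire function $\hat\ell(\xi)=\ell(e_\xi)$ then vanishes on $X$.

Restrict $\phi$ to a complex line on which it is nonconstant. The restriction omits at most one value and has at most countably many critical values. So there is $\xi_0$ with $|\phi(\xi_0)|=e^{-s}$ and $\nabla\phi(\xi_0)\ne0$.

Take local coordinates at $\xi_0$ whose first coordinate is $\phi$. In these coordinates, $X$ contains a sequence of parallel hyperplanes accumulating at $\xi_0$. Hence $\hat\ell\equiv0$. Differentiating at $0$ shows that $\ell$ vanishes on polynomials, so $\ell=0$. The Hahn–Banach theorem finishes the proof. ∎

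**Lemma 6.** *Let $s,x,k$ be as in Lemma 5. Let $r,A$ be as in Section 4, and let $\beta\in A$. Put $x_\beta=x$ and $x_\alpha=0$ for $\alpha\ne\beta$.*

*There are $\eta\in(0,1]$ and $R>0$ with the following property. For every nonempty open $U\subset H^r$, every $t_1\in[s-1,s+1]$ and all sufficiently large $n$, there is $f\in U$ such that*
$$
\big\|(e^tT)^{n+l}(f^\alpha)-e^{(t-t_1)n+(t-s)l}x_\alpha\big\|_R\le e^{-n} \tag{14}
$$
*for all $\alpha\in A$, $t\in[s-1,s+1]$ and $l\in k\mathbb Z\cap[0,\eta n]$.*

*Proof.* Let $t_0=|s|+1$. Since $\phi$ is unbounded, Lemma 3 gives an admissible $\lambda$ with $|\phi(\mu_\beta)|>e^{t_0}$. Choose $\rho$ with $x\in E_\rho$. Let $R$ be given by Proposition 4 with $B=2t_0+2$. Choose $\eta\in(0,1]$ with $\max(1,[\phi]_R)^\eta\le e$.

For large $n$, the functions $g_\alpha=e^{-t_1n}x_\alpha$ satisfy the hypothesis of Proposition 4. Let $f\in U$ be the resulting element. Since $T^lx_\alpha=e^{-sl}x_\alpha$, the function inside the norm in (14) equals
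$$
e^{t(n+l)}\,T^l\big(T^n(f^\alpha)-g_\alpha\big).
$$
By (2), its $R$-norm is at most $e^{2t_0n}e^ne^{-Bn}=e^{-n}$. ∎

### The Baire argument

Fix a countable base of nonempty open sets $V$ of $H$, and a countable base of open neighbourhoods $V_0$ of $0$. A *target* is a choice of $r$, $A$, $\beta\in A$, $V$ and $V_0$. There are countably many targets. To each we associate the open set
$$
O=\{(y_\alpha)\in H^A:\ y_\beta\in V,\ \ y_\alpha\in V_0\text{ for }\alpha\ne\beta\}.
$$
Write $f^A=(f^\alpha)_{\alpha\in A}$, and let $T$ act on $H^A$ coordinatewise.

**Claim 1.** *For each target, a residual set of $f\in H^r$ has this property: for every $t\in\mathbb R$ there is $N$ with $(e^tT)^Nf^A\in O$.*

*Proof.* For compact $J\subset\mathbb R$, put
$$
G(J)=\{f\in H^r:\text{ for every }t\in J\text{ there is }N\text{ with }(e^tT)^Nf^A\in O\}.
$$
The set of pairs $(t,f)$ for which such an $N$ exists is open. Since $J$ is compact, $G(J)$ is open. It therefore suffices to cover $\mathbb R$ by countably many compact sets $J$ for which $G(J)$ is dense.

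Fix $s\in\mathbb R$. Take $x\in V$ and $k$ from Lemma 5, and $\eta,R$ from Lemma 6. Choose $\omega\in(0,1]$ so that the compact set
$$
C=\{(e^yx_\alpha)_{\alpha\in A}:-\omega\le y\le\omega\}
$$
lies in $O$. For real $u$ with $|u|\le\omega/k$, let
$$
J_u=\{s+\vartheta u:(1+\eta)^{-1}\le\vartheta\le1\}.
$$

We show that $G(J_u)$ meets any nonempty open set $U$. Apply Lemma 6 with $t_1=s+u$ and large $n$ to obtain $f\in U$. For $t=s+\vartheta u\in J_u$, put $l^*=n(\vartheta^{-1}-1)\in[0,\eta n]$. Let $l$ be the largest multiple of $k$ not exceeding $l^*$. Then
$$
|(t-t_1)n+(t-s)l|=|\vartheta u(l-l^*)|\le|u|k\le\omega.
$$
By (14), $(e^tT)^{n+l}f^A$ differs from a point of $C$ by at most $e^{-n}$ in $R$-norm in each coordinate. Since $C$ is a compact subset of $O$, for large $n$ this point lies in $O$, uniformly in $t\in J_u$. Thus $f\in G(J_u)$.

The countably many sets $J_u$ with $u=0$ or $u=\pm(\omega/k)(1+\eta)^{-i}$, $i\ge0$, cover $[s-\omega/k,s+\omega/k]$. This interval is a neighbourhood of $s$. By the Lindelöf property, countably many such neighbourhoods cover $\mathbb R$. ∎

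**Claim 2.** *For each target, a residual set of $f\in H^r$ has this property: $\{N:T^Nf^A\in O\}$ has positive upper density.*

*Proof.* Apply Lemmas 5 and 6 with $s=t=t_1=0$ and $x\in V$. The sets
$$
G_n=\{f:T^{n+l}f^A\in O\text{ for all }l\in k\mathbb Z\cap[0,\eta n]\}
$$
are open. By (14), each nonempty open set meets $G_n$ for all large $n$. So $\bigcap_{n_0}\bigcup_{n\ge n_0}G_n$ is residual. For $f$ in this set, the upper density in question is at least $\eta/(k(1+\eta))$. ∎

### Conclusion

The projections $H^{\mathbb N}\to H^r$ are continuous and open, so preimages of residual sets are residual. The sequences with dense range also form a residual subset of $H^{\mathbb N}$. Hence a residual set of sequences $(f_i)$ have dense range and satisfy Claims 1 and 2, with $f=(f_1,\dots,f_r)$, for every target. Fix such a sequence.

Let $P=\sum_{\alpha\in A}a_\alpha X^\alpha$ be a nonzero polynomial in $r$ variables without constant term. Put $g=P(f_1,\dots,f_r)$, and choose $\beta$ with $a_\beta\ne0$. Given a nonempty open $V'\subset H$, there are basic sets $V,V_0$ with
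$$
a_\beta V+\sum_{\alpha\ne\beta}a_\alpha V_0\subset V'.
$$
For the corresponding target, $(e^tT)^Nf^A\in O$ implies $(e^tT)^Ng\in V'$. By Claim 1, $g$ is hypercyclic for $e^tT$ for every real $t$. By Claim 2, $g$ is upper frequently hypercyclic for $T$.

The León-Saavedra–Müller theorem says that an operator $S$ on a complex Fréchet space has the same hypercyclic vectors as $\zeta S$ whenever $|\zeta|=1$ ([11]; see [12, Theorem LM] for this generality). So $g$ is hypercyclic for $bT$ for every $b\ne0$.

Finally, $g$ is not constant, since the orbit of a constant consists of constants. As $P$ was arbitrary, the $f_i$ are algebraically independent. This proves (c) and Theorem 1. ∎

## 6. Consequences

Because the set in (c) is residual, one algebra works for all nonzero multiples of any countable family of operators satisfying (b). No algebra works for all such operators: by [12, Corollary 1.4], the operators $aD+bI$ with $a>0$, $b\in\mathbb C$ do not even share a hypercyclic vector.

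The theorem also passes to other function algebras.

**Corollary 7.** *Each of the following operators has a dense, freely and infinitely generated algebra that is hypercyclic for all of its nonzero multiples.*

1. *$p(D)$ on $C^\infty(\Omega,\mathbb C)$, where $p$ is a nonconstant polynomial and $\Omega\subset\mathbb R^d$ is nonempty and open.*
2. *$p(C_\varphi)$ on $H(\Omega)$, where $\Omega\subset\mathbb C$ is a simply connected domain, $\varphi$ is a univalent self-map of $\Omega$ without fixed points, $C_\varphi F=F\circ\varphi$, and $p$ is a polynomial with at least two nonzero terms.*

*Proof.* An injective continuous algebra homomorphism with dense range that intertwines two operators carries such an algebra for the first operator to one for the second. For part 1, use the restriction map $H(\mathbb C^d)\to C^\infty(\Omega,\mathbb C)$. It has dense range because polynomials are dense.

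For part 2 we follow the reduction in [2, §2.3]. There is a univalent $u:\Omega\to\mathbb C$ with $u\circ\varphi=u+1$. For $\Omega=\mathbb C$ this holds because $\varphi$ is a translation. Otherwise it is the classical solution of Abel's equation in the disc [9].

The map $F\mapsto F\circ u$ from $H(\mathbb C)$ to $H(\Omega)$ is an injective continuous homomorphism, and it has dense range by Runge's theorem. It intertwines $p(\tau_1)$ with $p(C_\varphi)$. The symbol $p(e^\xi)$ of $p(\tau_1)$ has a zero and is not identically zero, so Theorem 1 applies. ∎

Part 2 removes the hypothesis $|p(1)|<1$ from [2, Theorem 1.4].
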